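\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-non}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\da}{\widehat{a}}
\newcommand{\dA}{\widehat{A}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title[Stable bundles on generalized Kummer varieties]{An elementary approach to stable bundles on generalized Kummer varieties}
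\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{slope stability, tautological bundles, generalized Kummer varieties}

\begin{document}

\begin{abstract}
Reede and Zhang found two families of stable bundles on the generalized Kummer variety $K_n(A)$, $n\geqslant 2$, each of which fills a smooth connected component of a moduli space. We give a short proof of their full theorem. Stability follows from a trace identity for the root system $A_n$, and the components are identified by the K\"unneth formula after one blowup. The proof needs no restriction theorem, hard Lefschetz theorem, $\PP$-functor or derived McKay correspondence.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

Let $A$ be an abelian surface and $n\geqslant 2$. The subschemes of length $n+1$ in $A$ whose points sum to zero form the generalized Kummer variety $K_n(A)$, an irreducible holomorphic symplectic manifold of dimension $2n$ \cite{beau}. If $p\colon\cZ\to A$ and $q\colon\cZ\to K_n(A)$ are the projections of the universal subscheme, every vector bundle $E$ on $A$ gives a \emph{tautological bundle} $E^{(n)}=q_*p^*E$ on $K_n(A)$.

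Wandel \cite{wandel} obtained the first stability results for these bundles, in low dimension. Stapleton \cite{stapleton} treated tautological bundles on all Hilbert schemes of points on surfaces. Building on his method, Reede and Zhang \cite{rz} settled the case of $K_n(A)$, found a second family of stable bundles, and showed that both families give components of moduli spaces. Later work of Krug, Reede and Zhang \cite{krz1,krz2} constructs further components. It computes extension groups through the derived McKay correspondence, and \cite{krz2} reaches an ample polarization by the same argument with movable curves as \cite{rz}.

\subsection*{Main results}

Our purpose is to prove the main theorem of \cite{rz} by elementary means. Fix an ample class $H$ on $A$, and let $M_H(v)$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. The first family involves two conditions on $v$:
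\begin{itemize}
\item[$(\dagger)$] $M_H(v)\neq\emptyset$, and all its points are $\mu_H$-stable vector bundles;
\item[$(\ddagger)$] $H^1(A,E)=H^2(A,E)=0$ for all $[E]\in M_H(v)$.
\end{itemize}
The second family is defined when
\begin{itemize}
\item[$(\ast)$] $\NS(A)=\ZZ H$ and $H^2=2(n+r+1)$ with $r\geqslant n+2$.
\end{itemize}
In that case $K_n(A)$ is an Albanese fiber of the fine moduli space $M_{\widehat H}(r,-\widehat H,1)$ of stable bundles on the dual surface $(\dA,\widehat H)$; see \S\ref{sec:universal}. The universal bundle restricts to a bundle $\cU$ on $\dA\times K_n(A)$, and its \emph{wrong-way fibers} are the bundles $\cU_{\da}=\cU|_{\{\da\}\times K_n(A)}$.

\begin{theorem-non}[Reede--Zhang]
Let $(A,H)$ be a polarized abelian surface and $n\geqslant 2$.
\begin{enumerate}
\item (Theorem \ref{thm:first}) If $E\not\cong\cO_A$ is a $\mu_H$-stable vector bundle, then $E^{(n)}$ is $\mu_D$-stable for some ample class $D$. Under $(\dagger)$ and $(\ddagger)$, one $D$ serves for all $[E]\in M_H(v)$, and $E\mapsto E^{(n)}$ is an isomorphism from $M_H(v)$ onto a smooth connected component of the moduli space of $\mu_D$-stable sheaves on $K_n(A)$.
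\item (Theorem \ref{thm:second}) Under $(\ast)$, there is an ample class $D$ for which all $\cU_{\da}$ are $\mu_D$-stable, and $\da\mapsto\cU_{\da}$ is an isomorphism from $\dA$ onto a smooth connected component of the moduli space of $\mu_D$-stable sheaves on $K_n(A)$.
\end{enumerate}
\end{theorem-non}

\subsection*{Sketch of proof}

We keep the three steps of \cite{rz} and replace the main tool in each. We also keep the device of testing stability on invariant subsheaves over the abelian variety $P=\{x_0+\dots+x_n=0\}\subset A^{n+1}$. It comes from \cite{stapleton}, where it is traced back to Mistretta.

\textsc{Step 1.} Stability for a natural nef class $H_K$ rests on the stability of the pullback of $E$ to $P$. In \cite{rz} the relevant curve class is expanded into classes of two kinds, which are handled by the theorems of Bertini and Mehta--Ramanathan and by finite covers of curves. We observe that one kind suffices: up to a constant, a degree on $P$ is the sum of the degrees on the antidiagonal copies of $A$ (Lemma \ref{lem:roots}). On these surfaces the definition of stability applies directly. The same formula handles $\cU_{\da}$, with no need to compute the invariant N\'eron--Severi group of $P$.

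\textsc{Step 2.} To move from $H_K$ to an ample class, \cite{rz} uses the hard Lefschetz theorem for semismall maps and the results of \cite{gkp} on movable curves. We use a binomial expansion (Lemma \ref{lem:perturb}). For a single sheaf this idea is known \cite[Proposition 4.17]{gkpt}; compare also \cite[\S 5]{dwz}. We only note that the estimate is uniform in bounded families.

\textsc{Step 3.} To identify the components, \cite{rz} quotes two theorems of Meachan \cite{meac}: a formula for all extension groups of tautological bundles, and the fact that the universal ideal sheaf defines a $\PP^{n-1}$-functor. But only upper bounds for $\Hom$ and $\Ext^1$ are needed, and for these one may discard a subset of codimension two in $K_n(A)$. What remains is a finite quotient of a smooth blowup, where we obtain both bounds directly (Propositions \ref{prop:extE} and \ref{prop:extU}).

Apart from textbook facts, we quote only results that describe the objects in the theorem: Beauville's description of $K_n(A)$ in codimension one, the smoothness and connectedness of $M_H(v)$, and the result of Yoshioka by which $\cU$ is defined.

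\subsection*{Structure of text}

Section \ref{sec:taut} proves part (1) and contains the tools common to both parts. Section \ref{sec:univ} proves part (2). We work over $\CC$.

\section{Tautological Bundles}\label{sec:taut}

\subsection{Notations}

For a nef class $N$ on a smooth projective variety of dimension $d$, put $\mu_N(F)=c_1(F)\cdot N^{d-1}/\rk F$. A vector bundle $F$ is \emph{$\mu_N$-stable} if $\mu_N(G)<\mu_N(F)$ for all subsheaves $G$ with $0<\rk G<\rk F$. It is enough to test saturated subsheaves, and these are reflexive.

Write $K=K_n(A)$ and $\fS=\fS_{n+1}$, and let $q_0,\dots,q_n\colon P\to A$ be the projections. Any $n$ of them identify $P$ with $A^n$; this is how we apply the K\"unneth formula on $P$. Set $E_i=q_i^*E$ and $H_P=\sum_i q_i^*H$. The ample class $H_P$ descends to $P/\fS$, and pulling back along the Hilbert--Chow morphism $K\to P/\fS$ gives a nef class $H_K$.

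The diagonals $\Delta_{ij}=\{x_i=x_j\}\subset P$ are smooth of codimension $2$. The group $\fS$ acts freely on the complement $P_\circ$ of their union, and $P_\circ/\fS$ is the open set of reduced subschemes in $K$. Given a reflexive sheaf $F$ on $K$, pull it back to $P_\circ$ and let $F_P$ be the reflexive extension to $P$. This is an $\fS$-equivariant sheaf. The functor $F\mapsto F_P$ preserves ranks and inclusions, and
\begin{equation}\label{eq:P}
(E^{(n)})_P=E_0\oplus\dots\oplus E_n,\qquad \mu_{H_P}(F_P)=(n+1)!\,\mu_{H_K}(F).
\end{equation}
Indeed, over $P_\circ$ the universal subscheme is the disjoint union of the graphs of the $q_i$. For the second equality, compute both degrees over a general complete intersection curve in $P/\fS$, which lies in $P_\circ/\fS$.

\subsection{Pullback of stable bundles}

Let $e_0,\dots,e_n$ be the standard basis of $\RR^{n+1}$. Each root $e_i-e_j$ with $i<j$ gives an embedding $\iota_{ij}\colon A\to P$, which puts $x$ in position $i$, $-x$ in position $j$, and $0$ elsewhere.

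\begin{lemma}\label{lem:roots}
There is a constant $c>0$ such that
\[
\xi\cdot H_P^{2n-1}=c\sum_{i<j}\iota_{ij}^*\xi\cdot H\qquad\text{for all }\xi\in\NS(P)_\RR.
\]
\end{lemma}

\begin{proof}
View divisor classes on a $g$-dimensional abelian variety as Hermitian forms on its tangent space. If $\theta$ is ample, simultaneous diagonalization gives $\xi\cdot\theta^{g-1}=(\theta^g/g)\tr_\theta\xi$. So it suffices to compare traces.

We have $T_0P=T_0A\otimes_\RR W$ with $W=(1,\dots,1)^\perp\subset\RR^{n+1}$, and $H_P$ is the tensor product of $H$ with the Euclidean form. Choose an $H$-orthonormal basis $u_1,u_2$ of $T_0A$, and define a real quadratic form on $W$ by
\[
Q(y)=\xi(u_1\otimes y,u_1\otimes y)+\xi(u_2\otimes y,u_2\otimes y).
\]
Then $\tr_{H_P}\xi=\tr Q$ and $\tr_H\iota_{ij}^*\xi=Q(e_i-e_j)$. Extend $Q$ to $\RR^{n+1}$ by orthogonal projection to $W$. The trace is unchanged, and the entries of the matrix $(Q_{ij})$ sum to $Q(1,\dots,1)=0$. Hence
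\[
\sum_{i<j}Q(e_i-e_j)=(n+1)\sum_iQ_{ii}-\sum_{i,j}Q_{ij}=(n+1)\tr Q.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pullback}
If $E$ is a $\mu_H$-stable vector bundle, then each $E_i$ is $\mu_{H_P}$-stable.
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $E_0$. Let $G\subset E_0$ with $0<\rk G<\rk E$, and put $\xi=c_1(E_0)/\rk E-c_1(G)/\rk G$. Fix $i<j$ and let $\iota\colon A\to P$ be a general translate of $\iota_{ij}$. Then $\iota^*G\to\iota^*E_0$ is generically injective. Since $G$ is locally free outside codimension $2$, it is locally free at all but finitely many points of $\iota(A)$. So the image of $\iota^*G$ is a subsheaf of $\iota^*E_0$ of rank $\rk G$ and first Chern class $\iota_{ij}^*c_1(G)$.

If $i=0$, then $\iota^*E_0$ is a translate of $E$, so $\iota_{ij}^*\xi\cdot H>0$. If $i>0$, then $\iota^*E_0$ is trivial, so $\iota_{ij}^*\xi\cdot H\geqslant0$. Lemma \ref{lem:roots} gives $\xi\cdot H_P^{2n-1}>0$.
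\end{proof}

\subsection{Stability of tautological bundles}

The next deduction is that of \cite[Lemma 1.3]{stapleton}.

\begin{proposition}\label{prop:stableE}
If $E\not\cong\cO_A$ is a $\mu_H$-stable vector bundle, then $E^{(n)}$ is $\mu_{H_K}$-stable.
\end{proposition}

\begin{proof}
The bundles $E_i$ are stable of a common slope $\mu$. They are pairwise non-isomorphic: for instance, $\iota_{02}^*E_1$ is trivial, while $\iota_{02}^*E_0=E$ is not.

Let $0\neq F\subset E^{(n)}$ be reflexive with $\mu_{H_K}(F)\geqslant\mu_{H_K}(E^{(n)})$. By \eqref{eq:P}, the subsheaf $F_P\subset\bigoplus E_i$ is semistable of slope $\mu$, so it contains a stable reflexive sheaf $G$ of slope $\mu$. Each projection $G\to E_i$ is zero or an isomorphism, so exactly one is non-zero, and $G$ is one of the summands $E_i$. Being $\fS$-invariant, $F_P$ contains all the summands. Thus $F$ has full rank.
\end{proof}

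\subsection{Families of stable bundles}

\begin{lemma}\label{lem:perturb}
Let $N$ be a nef divisor and $D_0$ an ample divisor on a smooth projective variety of dimension $d$. Given a bounded family of $\mu_N$-stable vector bundles, there is $m_0$ such that all its members are $\mu_{mN+D_0}$-stable for all $m\geqslant m_0$.
\end{lemma}

\begin{proof}
We may assume that all members $F$ have the same rank $\rho$ and the same $c_1$. Choose $k$ such that all $F^\vee(kD_0)$ are globally generated, so that each $F$ embeds in a sum of copies of $\cO(kD_0)$. Let $G\subset F$ have rank $0<\ell<\rho$. Some projection $G\to\cO(kD_0)^{\oplus\ell}$ is generically bijective, so $\ell kD_0-c_1(G)$ is effective or zero. Therefore $\xi=c_1(F)/\rho-c_1(G)/\ell$ satisfies
\[
\xi\cdot N^{d-1-j}D_0^j\geqslant\bigl(c_1(F)/\rho-kD_0\bigr)\cdot N^{d-1-j}D_0^j\geqslant-C\qquad(1\leqslant j\leqslant d-1)
\]
for some $C\geqslant0$ independent of $F$ and $G$. Moreover $\ell\rho\,\xi\cdot N^{d-1}$ is a positive integer, so $\xi\cdot N^{d-1}\geqslant\rho^{-2}$. For integers $m>2^{d-1}C\rho^2$ we obtain
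\[
\xi\cdot(mN+D_0)^{d-1}\geqslant\rho^{-2}m^{d-1}-2^{d-1}Cm^{d-2}>0.\qedhere
\]
\end{proof}

\subsection{Extension groups in low degrees}

Recall that removing a closed subset of codimension at least $c$ from a smooth variety does not change $H^k$ of a vector bundle for $k\leqslant c-2$, and that restriction is injective for $k=c-1$. Let $K_*\subset K$ be the open set of subschemes supported at $n$ or more points. Its complement has codimension $2$, so for vector bundles $F,F'$ on $K$ we have
\begin{equation}\label{eq:restrict}
\Ext^k_K(F,F')\hookrightarrow\Ext^k_{K_*}(F,F')\qquad(k=0,1).
\end{equation}

Let $P_*\subset P$ be the set of points lying on at most one diagonal. Its complement has codimension $4$. Let $\beta\colon B\to P_*$ be the blowup along the diagonals, which are disjoint in $P_*$, and let $R_{ij}$ be the exceptional divisors. The graphs of $q_i\beta$ and $q_j\beta$ in $A\times B$ meet in a copy of the Cartier divisor $R_{ij}$, and no three graphs meet. So the union of the graphs is flat over $B$, and it defines a morphism $\pi\colon B\to K_*$. It is classical that $\pi$ is the quotient by $\fS$ \cite[\S\S 6--7]{beau}. A section over the union of the graphs is a collection of sections that agree on the intersections, so there is an exact sequence
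\begin{equation}\label{eq:glue}
0\longrightarrow\pi^*E^{(n)}\longrightarrow\bigoplus_i\beta^*E_i\xrightarrow{\,(s_i)\mapsto(s_i-s_j)\,}\bigoplus_{i<j}(\beta^*E_i)|_{R_{ij}}\longrightarrow0.
\end{equation}

The following lemma is a low-degree form of what Scala \cite{scala} and Krug \cite{krug} obtain from the derived McKay correspondence. The sequence \eqref{eq:glue} is the beginning of Scala's complex, and the first step of the proof corresponds to \cite[Theorem 3.6]{krug}.

\begin{lemma}\label{lem:compare}
Let each of $T,T'$ be a tautological or a trivial bundle on $K$. For $k\leqslant2$ there are isomorphisms, natural in $T$ and $T'$,
\[
\Ext^k_{K_*}(T,T')\cong\Ext^k_P(T_P,T'_P)^\fS.
\]
\end{lemma}

\begin{proof}
There is an equivariant inclusion $\pi^*T\subset\beta^*T_P$, given by \eqref{eq:glue} in the tautological case and by the identity in the trivial case. It is natural in $T$, because it is the identity over $P_\circ$. The same holds for $T'$.

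The transposition $(ij)$ fixes $\Delta_{ij}$ pointwise and acts by $-1$ on its normal bundle, so it fixes $R_{ij}$ pointwise. An invariant local section $(s_i)$ of the middle term of \eqref{eq:glue} therefore satisfies $s_i=s_j$ on $R_{ij}$. Hence $(\pi_*\beta^*T'_P)^\fS=(\pi_*\pi^*T')^\fS=T'|_{K_*}$. As $\pi$ is finite, the projection formula gives
\[
\Ext^k_{K_*}(T,T')\cong H^k(B,\pi^*T^\vee\otimes\beta^*T'_P)^\fS.
\]

For $T=E^{(n)}$, dualizing \eqref{eq:glue} shows that the cokernel of $\beta^*T_P^\vee\hookrightarrow\pi^*T^\vee$ is $\bigoplus_{i<j}\beta^*E_i^\vee\otimes\cO_{R_{ij}}(R_{ij})$. All its direct images under $\beta$ vanish, since $R_{ij}$ is a $\PP^1$-bundle on whose fibers $\cO(R_{ij})$ has degree $-1$. For trivial $T$ the cokernel is zero. In both cases
\[
H^k(B,\pi^*T^\vee\otimes\beta^*T'_P)\cong H^k\bigl(B,\beta^*(T_P^\vee\otimes T'_P)\bigr)\cong H^k(P_*,T_P^\vee\otimes T'_P).
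\]
For $k\leqslant2$ we may replace $P_*$ by $P$, as the complement has codimension $4$.
\end{proof}

Pullback on $H^1(A,\cO_A)$ is additive in homomorphisms to $A$, and $\sum q_i=0$. Thus
\begin{equation}\label{eq:sum}
q_0^*\eta+\dots+q_n^*\eta=0\qquad\text{for all }\eta\in H^1(A,\cO_A).
\end{equation}

\begin{proposition}\label{prop:extE}
Let $E,F$ be vector bundles on $A$ with $H^1(A,E)=H^2(A,E)=0$. Then $\Ext^k_{K_*}(E^{(n)},F^{(n)})\cong\Ext^k_A(E,F)$ for $k=0,1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:compare}, the left side is the invariant part of $\bigoplus_{i,j}H^k(P,E_i^\vee\otimes F_j)$. Serre duality gives $H^0(A,E^\vee)=H^1(A,E^\vee)=0$, so the terms with $i\neq j$ vanish by the K\"unneth formula. The other terms are permuted transitively. This leaves $H^k(P,q_0^*G)^{\fS_n}$, where $G=E^\vee\otimes F$ and $\fS_n$ is the stabilizer of the index $0$.

The map $q_0^*\colon H^k(A,G)\to H^k(P,q_0^*G)^{\fS_n}$ is injective, and it is bijective for $k=0$. By the K\"unneth formula, $H^1(P,q_0^*G)$ is spanned by $q_0^*H^1(A,G)$ and the classes $q_0^*s\cdot q_i^*\eta$ with $s\in H^0(A,G)$, $\eta\in H^1(A,\cO_A)$ and $i\geqslant1$. By \eqref{eq:sum}, the average of such a class over $\fS_n$ is $-\frac1n q_0^*(s\eta)$. So the map is also surjective for $k=1$.
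\end{proof}

\subsection{A component of the moduli space}

For an ample class $D$ on $K$, let $\cM_D$ be the moduli space of $\mu_D$-stable sheaves. It is a disjoint union of quasi-projective schemes, with tangent space $\Ext^1_K(F,F)$ at $[F]$ \cite[\S\S 4.3, 4.5]{HL}. We use a standard criterion; compare \cite[Lemma 1.6]{rz0}.

\begin{lemma}\label{lem:component}
Let $M$ be a connected smooth projective variety and $f\colon M\to\cM_D$ an injective morphism. Suppose that $\dim T_{f(x)}\cM_D\leqslant\dim M$ for all $x\in M$. Then $f$ is an isomorphism onto a connected component.
\end{lemma}

\begin{proof}
The image is closed and irreducible of dimension $\dim M$, so the bound forces $\cM_D$ to be smooth of that dimension along the image. An injective holomorphic map between manifolds of equal dimension is an open embedding. Hence $f$ is an isomorphism onto an open and closed subscheme.
\end{proof}

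\begin{theorem}\label{thm:first}
Let $D=mH_K+D_0$, where $D_0$ is any ample class on $K$. If $E\not\cong\cO_A$ is a $\mu_H$-stable vector bundle, then $E^{(n)}$ is $\mu_D$-stable for $m\gg0$. If $v$ satisfies $(\dagger)$ and $(\ddagger)$, then for $m\gg0$ the map $E\mapsto E^{(n)}$ is an isomorphism from $M_H(v)$ onto a smooth connected component of $\cM_D$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{prop:stableE} and Lemma \ref{lem:perturb}.

On an abelian surface, a moduli space of semistable sheaves all of whose points are stable is smooth \cite{mukai} and connected \cite[Theorem 4.1]{kls}. By $(\dagger)$ this applies to the projective scheme $M_H(v)$, and by $(\ddagger)$ none of its points is $\cO_A$. Since $q$ is finite and flat, $E\mapsto E^{(n)}$ takes families of vector bundles to families of vector bundles and commutes with base change. In particular the $E^{(n)}$ with $[E]\in M_H(v)$ form a bounded family. By Proposition \ref{prop:stableE} and Lemma \ref{lem:perturb} they are all $\mu_D$-stable for $m\gg0$, and we obtain a morphism of coarse moduli spaces $f\colon M_H(v)\to\cM_D$.

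For $[E],[F]\in M_H(v)$, Proposition \ref{prop:extE} and \eqref{eq:restrict} give
\[
\dim\Ext^k_K(E^{(n)},F^{(n)})\leqslant\dim\Ext^k_A(E,F)\qquad(k=0,1).
\]
The right side is $0$ for $k=0$ and $E\not\cong F$, so $f$ is injective. It is $\dim M_H(v)$ for $k=1$ and $E=F$. Lemma \ref{lem:component} applies.
\end{proof}

\section{Universal Bundles}\label{sec:univ}

Throughout this section we assume $(\ast)$.

\subsection{The universal family}\label{sec:universal}

Let $\cP$ be the Poincar\'e bundle on $A\times\dA$, and put $L_{\da}=\cP_{\da}(H)$. The points of $M_H(1,H,r)\cong A^{[n+1]}\times\dA$ are the sheaves $I_Z\otimes L_{\da}$. By \cite[Proposition 3.2, Corollary 3.3]{yosh}, these sheaves have no higher cohomology, and the Fourier--Mukai transform gives an isomorphism $M_H(1,H,r)\cong M_{\widehat H}(r,-\widehat H,1)$.

Over the Albanese fiber $K\times\{0\}$, the universal bundle $\cU$ is thus the relative transform of $I_\cZ(H)$, with fiber $H^0(A,I_Z\otimes L_{\da})$ at $(\da,Z)$. Any other choice of $\cU$ differs by a line bundle from $K$, which does not affect the theorem. Write $U=\cU_{\da}$, $L=L_{\da}$ and $V=H^0(A,L)$. Cohomology and base change, applied to the ideal sequence of $\cZ$, gives an exact sequence
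\begin{equation}\label{eq:U}
0\longrightarrow U\longrightarrow V\otimes\cO_K\xrightarrow{\ \mathrm{ev}\ }L^{(n)}\longrightarrow0.
\end{equation}
In particular $\rk U=r$ and $c_1(U_P)=-H_P$.

\subsection{Stability of the wrong-way fibers}

As in \cite{rz}, the point is that $U$ lies in a trivial bundle and has the largest possible negative degree.

\begin{lemma}\label{lem:integral}
If $\xi\in\NS(P)$ is $\fS$-invariant, then $\xi\cdot H_P^{2n-1}$ is an integer multiple of $H_P^{2n}$.
\end{lemma}

\begin{proof}
View $\xi$ as an integral alternating form on $H_1(P,\ZZ)\subset H_1(A,\ZZ)\otimes\ZZ^{n+1}$. The transposition $(01)$ sends $a=e_0-e_1$ to $-a$, and $b=e_0-e_2$ to $b-a$. Invariance gives
\[
\xi(\lambda\otimes a,\lambda'\otimes a)=2\,\xi(\lambda\otimes a,\lambda'\otimes b)\qquad\text{for }\lambda,\lambda'\in H_1(A,\ZZ).
\]
So $\iota_{01}^*\xi$ is divisible by $2$ in $\NS(A)=\ZZ H$, say $\iota_{01}^*\xi=2tH$. By symmetry $\iota_{ij}^*\xi=2tH=\iota_{ij}^*(tH_P)$ for all $i<j$. Lemma \ref{lem:roots} gives $\xi\cdot H_P^{2n-1}=tH_P^{2n}$.
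\end{proof}

\begin{proposition}\label{prop:stableU}
The bundle $U=\cU_{\da}$ is $\mu_{H_K}$-stable.
\end{proposition}

\begin{proof}
Let $F\subset U$ be reflexive of rank $0<\ell<r$. The inclusion $F_P\subset V\otimes\cO_P$ induces a non-zero map $\det F_P\to\bigwedge^\ell V\otimes\cO_P$. If $\mu_{H_P}(F_P)\geqslant0$, then $\det F_P$ is trivial and this map is constant. The fiber of $F$ at a general $Z\in K$ is then a fixed non-zero subspace of $V$. Its elements vanish on every general $Z$, hence on a dense subset of $A$, which is absurd.

So $F_P$ has negative degree, and Lemma \ref{lem:integral} yields
\[
\mu_{H_P}(F_P)\leqslant-H_P^{2n}/\ell<-H_P^{2n}/r=\mu_{H_P}(U_P).
\]
We conclude by \eqref{eq:P}.
\end{proof}

\subsection{A component of the moduli space}

Let $U',L',V'$ be the objects attached to a second point of $\dA$, possibly equal to the first.

\begin{proposition}\label{prop:extU}
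For $k=0,1$ we have $\dim\Ext^k_K(U,U')\leqslant\dim\Ext^k_A(L,L')$.
\end{proposition}

\begin{proof}
By \eqref{eq:restrict} we may work on $K_*$, and all groups are taken there unless another space is named. We first deduce two facts from Lemma \ref{lem:compare}, for $k=0,1$.

(a) \emph{We have $H^k(U')=0$.} Evaluation maps $V'=H^0(V'\otimes\cO)$ isomorphically onto $H^0(L'^{(n)})=\bigl(\bigoplus_i q_i^*V'\bigr)^\fS$. Also $H^1(\cO)=H^1(P,\cO_P)^\fS=0$, because $H^1(P,\cO_P)$ is spanned by the classes $q_i^*\eta$, whose averages vanish by \eqref{eq:sum}. Now use \eqref{eq:U}.

(b) \emph{The map $\mathrm{ev}^*\colon\Ext^{k+1}(L^{(n)},\cO)\to\Ext^{k+1}(V\otimes\cO,\cO)$ is injective.} Its source is $\bigl(\bigoplus_iH^{k+1}(P,q_i^*L^\vee)\bigr)^\fS$. As $L$ is ample, $L^\vee$ has cohomology only in degree $2$. By the K\"unneth formula the source is zero for $k=0$, and for $k=1$ it consists of the tuples $(q_i^*\zeta)_i$ with $\zeta\in H^2(A,L^\vee)$. The image of such a tuple is the linear map
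\[
V\longrightarrow H^2(P,\cO_P),\qquad s\longmapsto\sum_iq_i^*(s\zeta).
\]
Since $-1$ acts trivially on $H^2(A,\cO_A)$, composing with $\iota_{01}^*$ gives $s\mapsto2s\zeta$. By Serre duality on $A$, this is zero only if $\zeta=0$.

Now consider the connecting map $\partial\colon\Ext^k(U,-)\to\Ext^{k+1}(L^{(n)},-)$ of \eqref{eq:U}. It is injective on $U'$ by (a), and zero on $V'\otimes\cO$ by (b). By naturality it embeds $\Ext^k(U,U')$ in
\[
\ker\Bigl(\Ext^{k+1}(L^{(n)},U')\longrightarrow\Ext^{k+1}(L^{(n)},V'\otimes\cO)\Bigr).
\]
By the sequence \eqref{eq:U} for $U'$, this kernel is a quotient of $\Ext^k(L^{(n)},L'^{(n)})$, which is $\Ext^k_A(L,L')$ by Proposition \ref{prop:extE}.
\end{proof}

\begin{theorem}\label{thm:second}
Let $D=mH_K+D_0$, where $D_0$ is any ample class on $K$. For $m\gg0$ all $\cU_{\da}$ are $\mu_D$-stable, and $\da\mapsto\cU_{\da}$ is an isomorphism from $\dA$ onto a smooth connected component of $\cM_D$.
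\end{theorem}

\begin{proof}
The $\cU_{\da}$ form a bounded family, so Proposition \ref{prop:stableU} and Lemma \ref{lem:perturb} give their stability, and $\cU$ defines a morphism $f\colon\dA\to\cM_D$. For distinct points of $\dA$ we have $\Hom_A(L,L')=0$, while $\Ext^1_A(L,L)=H^1(A,\cO_A)$ has dimension $2$. By Proposition \ref{prop:extU}, $f$ is injective and the tangent spaces of $\cM_D$ along its image have dimension at most $2$. Lemma \ref{lem:component} finishes the proof.
\end{proof}

\end{document}
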